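# A short self-contained proof of the colorful theorem for Kneser hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meunier proved that, for $p$ prime, every proper coloring of the Kneser hypergraph $\mathrm{KG}^p(\mathcal H)$ contains a balanced colorful complete $p$-partite subhypergraph with $\mathrm{cd}^p(\mathcal H)$ vertices. We give a short proof from first principles. It quotes no theorem of Borsuk–Ulam, Tucker, Fan or Dold type. Its only tools are the exterior algebra and the identity $\operatorname{tr}(AB)=\operatorname{tr}(BA)$. A separate section extends the theorem from primes to prime powers.

## 1. Introduction

Let $\mathcal H=(V,E)$ be a finite hypergraph with $\emptyset\notin E$. The Kneser hypergraph $\mathrm{KG}^p(\mathcal H)$ has vertex set $E$, and its edges are the sets of $p$ pairwise disjoint members of $E$. A *proper coloring* of it is therefore a coloring of $E$ in which no $p$ pairwise disjoint edges have the same color.

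Call a subset of $V$ *edge-free* if it contains no member of $E$. The *colorability defect* $\mathrm{cd}^p(\mathcal H)$ is $|V|$ minus the largest total size of $p$ pairwise disjoint edge-free sets.

**Theorem 1** (Meunier [10]). *Let $p$ be a prime and let $c$ be a proper coloring of $\mathrm{KG}^p(\mathcal H)$ with any number of colors. Then there are $U_1,\dots,U_p\subseteq E$ such that:*

1. *members of different $U_j$ are disjoint, so the $U_j$ are the parts of a complete $p$-uniform $p$-partite subhypergraph of $\mathrm{KG}^p(\mathcal H)$;*
2. *the sizes $|U_j|$ sum to $\mathrm{cd}^p(\mathcal H)$ and differ by at most one;*
3. *the members of each $U_j$ have distinct colors.*

The case $p=2$ is due to Simonyi and Tardos [12].

### Previous proofs

Meunier's proof uses a $\mathbb Z_p$-Fan lemma for chain maps, derived from [8]. It also needs a second barycentric subdivision and an analysis of the resulting alternating simplex. Alishahi [3] generalized the theorem by means of extensions of the $\mathbb Z_p$-Tucker lemma.

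The simplest proof I know is that of Abyazi Sani and Alishahi [1], who also prove a stronger statement (see also [2]). To each $p$-tuple of disjoint vertex sets they attach the tuple $(C_j)$ of color sets seen inside them. They track balance through the varying threshold $h=\min_j|C_j|$ and Alishahi's function $ph+|\{j:|C_j|>h\}|$. They define signs separately for $h=0$ and $h>0$, and check by cases that the resulting map is simplicial. They then quote the connectivity of joins and Dold's theorem [6].

### What is new

* **Balance needs no tracking.** Adding fewer than $p$ singleton edges of one new color reduces the theorem to the case $\mathrm{cd}^p(\mathcal H)=pk$. In that case it suffices to replace every set of at least $k$ colors by a single symbol $*$. The varying threshold, the balance function and their case analysis disappear.
* **No topological theorem is quoted.** A one-line recursion turns the labeling into an integer matrix whose trace is both $0$ and $1$ modulo $p$. No subdivision, homology or connectivity is needed.
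* **The theorem holds for prime powers** (Theorem 2). The non-prime case was left open in [10], and the question was raised again in [2, 3]. To my knowledge the prime power case is new.

Several ingredients are borrowed. Labeling signed sets in two ranges comes from Matoušek [9] and Ziegler [14]. Tuples of color sets, and signs chosen by orbit representatives, appear in [1, 3, 10]. Step 3 below amounts to a proof of the $\mathbb Z_p$-Tucker lemma. Its principle, that an equivariant Lefschetz number is divisible by $p$, is classical [7] and is used in the combinatorial proofs [11, 14]. In that step I claim only the compact form of the computation.

Section 2 is the entire proof of Theorem 1.

## 2. Proof of Theorem 1

For $A\subseteq V$, let $C(A)$ be the set of colors of the edges contained in $A$.

**Claim.** *If $\mathrm{cd}^p(\mathcal H)=pk$ for an integer $k\ge1$, then there are $p$ pairwise disjoint sets $A_j\subseteq V$ with $|C(A_j)|\ge k$ for all $j$.*

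### Step 1. The Claim implies the theorem

The theorem is trivial if the defect is $0$. Otherwise write $\mathrm{cd}^p(\mathcal H)=pk-b$ with $k\geq 1$ and $0\le b<p$. Add $b$ new vertices, make each a singleton edge, and give these edges one common new color. The coloring stays proper because $b<p$. The edge-free sets do not change, so the defect becomes $pk$.

Apply the Claim, and choose in each $A_j$ a family of $k$ edges with distinct colors. Each family contains at most one new edge, and at most $b$ families contain one. So we can delete one edge from each of exactly $b$ families in such a way that no new edge remains. The resulting families satisfy 1–3.

### Step 2. Levels and types

Suppose the Claim fails. Let $V=[n]$ and $d=n-pk$.

A *face* is a set $X\subseteq[n]\times\mathbb Z_p$ with at most one element in each *row* $\{i\}\times\mathbb Z_p$. Equivalently, it is the tuple of pairwise disjoint sets $X_j=\{i:(i,j)\in X\}$, for $j\in\mathbb Z_p$. The map $T(i,j)=(i,j+1)$ rotates such tuples, and we write $T$ for the same rotation of any $p$-tuple.

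Put $C^*(A)=C(A)$ if $|C(A)|<k$, and $C^*(A)=*$ otherwise. Give each nonempty face $X$ a *level* $\ell(X)$ and a *type* $\tau(X)$:

$$
\begin{array}{lll}
\ell(X)=|X|, & \tau(X)=(X_j)_j, & \text{if every } X_j \text{ is edge-free};\\[4pt]
\ell(X)=d+\sum_j\min(|C(X_j)|,k),\quad & \tau(X)=(C^*(X_j))_j,\quad & \text{otherwise.}
\end{array}
$$

In the first case $1\le \ell(X)\le d$, by the definition of the defect. In the second case $d<\ell(X)<n$, because the Claim fails. So all levels lie in $[n-1]$. We need three properties.

**(a)** *Rotating a face preserves its level and rotates its type.* This is clear.

**(b)** *No type is a constant tuple.* In the first case, the $X_j$ are disjoint and not all empty. In the second case, a common value cannot be $\emptyset$, since some $X_j$ contains an edge. It cannot be $*$, since the Claim fails. It cannot be a nonempty set of colors, since $c$ is proper.

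**(c)** *If $X\subseteq Y$ and $\ell(X)=\ell(Y)$, then $\tau(X)=\tau(Y)$.* Both faces fall under the same case. In the first case, $X=Y$. In the second case, $C(X_j)\subseteq C(Y_j)$ for all $j$, so the two sums agree term by term. Hence $C(X_j)$ and $C(Y_j)$ are either equal or both of size at least $k$.

### Step 3. A trace

Since $p$ is prime, the $p$ rotations of a nonconstant tuple are distinct. Choose a representative of each orbit of types, and let $s(X)\in\mathbb Z_p$ be the number of rotations taking the representative to $\tau(X)$. Put
$$\lambda(X)=(\ell(X),s(X))\in[n-1]\times\mathbb Z_p .$$
By (a), $\lambda(TX)=T\lambda(X)$. By (c), nested faces whose labels $\lambda$ lie in the same row have the same label.

Let $\Lambda$ be the exterior algebra over $\mathbb Z$ whose generators are the elements of $[n]\times\mathbb Z_p$. It carries the usual boundary operator
$$\partial(x_1\cdots x_m)=\sum_i(-1)^{i-1}x_1\cdots\widehat{x_i}\cdots x_m,\qquad \partial 1=0 .$$
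This operator commutes with the automorphism $T$ and satisfies $\partial^2=0$. For each generator $x$ and each $u\in\Lambda$,
$$\partial(xu)=u-x\,\partial u. \tag{1}$$

Identify each face with the product of its elements in increasing order of rows. The empty face is $1$. Let $F\subseteq\Lambda$ be the span of the faces. Then $\partial F\subseteq F$, and the faces form a basis of $F$ that $T$ permutes.

Define a degree-preserving linear map $\varphi:F\to\Lambda$ recursively by
$$\varphi(1)=1,\qquad \varphi(X)=\lambda(X)\,\varphi(\partial X). \tag{2}$$
By induction on the degree, $\varphi$ commutes with $T$. It also commutes with $\partial$, because (1) and induction give
$$\partial\varphi(X)=\varphi(\partial X)-\lambda(X)\,\varphi(\partial\partial X)=\varphi(\partial X).$$

Unfolding (2) writes $\varphi(X)$ as a signed sum of products of the labels of nested faces. If two factors of such a product lie in the same row, they are equal and the product is $0$. Otherwise the product is, up to sign, a face that misses row $n$. Let $z$ be the generator $(n,0)$. It follows that both $\varphi$ and the map $h(u)=z\,\varphi(u)$ send $F$ into $F$.

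By (1), $\varphi=\partial h+h\partial$. Let $\varepsilon:F\to F$ multiply each face $X$ by $(-1)^{|X|}$. Since $\partial\varepsilon=-\varepsilon\partial$,
$$\operatorname{tr}(\varepsilon\varphi)=\operatorname{tr}(\varepsilon\partial h)+\operatorname{tr}(\varepsilon h\partial)=\operatorname{tr}(\varepsilon\partial h)+\operatorname{tr}(\partial\varepsilon h)=0. \tag{3}$$

Now compute the same trace in the basis of faces. The empty face contributes $1$. The other faces fall into $T$-orbits of size $p$. The diagonal entries are constant on each orbit, because $\varepsilon\varphi$ commutes with $T$. Thus $\operatorname{tr}(\varepsilon\varphi)\equiv1\pmod p$, contradicting (3). This proves the Claim, and hence Theorem 1. $\blacksquare$

## 3. Prime powers

**Theorem 2.** *Theorem 1 remains true when $p$ is replaced by any prime power $q=p^a$.*

As is usual for prime powers (see Volovikov [13]), we use the group $G=(\mathbb Z_p)^a$. Its action on types need not be free. We handle this with the shifted cyclic subgroups of Dade [5] and Carlson [4], and prove the fact we need about them.

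Let $K$ be the field with $q$ elements, and let $\alpha_1,\dots,\alpha_a$ be a basis of $K$ over $\mathbb F_p$. Let $g_1,\dots,g_a$ generate $G$. In the group algebra $K[G]$, written multiplicatively, put
$$D=\sum_i\alpha_i(g_i-1).$$
Then $D^p=\sum_i\alpha_i^p(g_i^p-1)=0$. So every $K[G]$-module is a module over $R=K[t]/(t^p)$, with $t$ acting as $D$.

**Lemma.** *Let $G$ act on a finite set $\Omega$ with no point fixed by all of $G$. Then the permutation module $K\Omega$ is free over $R$, and each of its $R$-linear endomorphisms has trace $0$ over $K$.*

*Proof.* For freeness we may assume that $\Omega$ is a single orbit. Then $\Omega$ is a quotient group $G/N\cong(\mathbb Z_p)^m$ with $m\ge1$. Let $\gamma_1,\dots,\gamma_m$ generate it, and put $y_j=\gamma_j-1$. Then
$$K\Omega=K[y_1,\dots,y_m]/(y_1^p,\dots,y_m^p).$$

Write the image of $g_i$ as $\prod_j\gamma_j^{e_{ij}}$ with $e_{ij}\in\mathbb F_p$. The image $\bar D$ of $D$ has no constant term, and its coefficient of $y_1$ is $\sum_i\alpha_ie_{i1}$. This is nonzero, because the $e_{i1}$ are not all zero and the $\alpha_i$ are independent over $\mathbb F_p$.

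Hence $\bar D,y_2,\dots,y_m$ span $I/I^2$, where $I$ is the nilpotent ideal $(y_1,\dots,y_m)$. They therefore generate the algebra. Their $p$th powers vanish, so their $p^m$ monomials with exponents below $p$ span $K\Omega$. By dimension, these monomials form a basis. Thus those involving only $y_2,\dots,y_m$ form an $R$-basis.

Finally, write an $R$-linear endomorphism as a matrix over $R$. Each diagonal entry $u(t)$ acts triangularly on $1,t,\dots,t^{p-1}$, so it contributes $p\,u(0)=0$ to the trace over $K$. $\square$

*Proof of Theorem 2.* Steps 1 and 2 did not use primality. Repeat them with $q$ in place of $p$, with $G$ in place of $\mathbb Z_p$, and with translations in place of rotations. Let $S$ be the finite set of types. By (b), no type is fixed by all of $G$.

Define $F$ as before, now over $K$. Define $B$ in the same way from $[n-1]\times S$: it is the span, in the exterior algebra on this set, of the products of generators from distinct rows. For $i\ge1$, the group $G$ permutes the standard bases of the degree-$i$ parts $F_i$ and $B_i$. Since $G$ preserves rows, no basis element is fixed by all of $G$. So the Lemma applies to $F_i$ and $B_i$.

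Use the recursion (2) with the label $(\ell(X),\tau(X))$ in place of $\lambda(X)$. Exactly as before, it defines a degree-preserving map $\varphi:F\to B$ that commutes with $\partial$ and with $G$. In particular, $\varphi$ is $R$-linear.

We define an $R$-linear map $\psi:B\to F$ by a similar recursion. Put $\psi(1)=1$. For $i=1,\dots,n-1$ in turn, choose an $R$-basis of $B_i$, set
$$\psi(u)=(i,0)\,\psi(\partial u)$$
for each basis element $u$, and extend $R$-linearly. Here $0$ is the identity of $G$. By induction, $\psi(B_i)$ lies in the $R$-submodule spanned by the faces occupying exactly the first $i$ rows. By (1) and induction, $\partial\psi=\psi\partial$ on the chosen basis, and hence on all of $B_i$.

The map $f=\psi\varphi:F\to F$ commutes with $\partial$, and its image lies in the span of the faces missing row $n$. So the computation (3) gives $\operatorname{tr}(\varepsilon f)=0$. On the other hand, $f$ preserves degrees and $f(1)=1$. By the Lemma, $f$ has trace $0$ on each $F_i$ with $i\ge1$. Thus $\operatorname{tr}(\varepsilon f)=1$ in $K$, a contradiction. $\blacksquare$

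## 4. Sharper parameters

The defect served only to give the nonempty faces with edge-free parts levels in $[d]$ and types satisfying (a)–(c). Step 1 does not change these faces. So any such assignment, for any $d\le|V|$, proves Theorems 1 and 2 with $|V|-d$ in place of the defect. This recovers two known refinements and extends them to prime powers $q$.

**The alternation number** [10]. Order $V$, and read the second coordinates of the elements of $X$ in that order. Let $\ell(X)$ be the number of maximal constant runs in this sequence. Let $\tau(X)$ be the $0/1$ tuple marking its first term.

Properties (a) and (b) are clear. If $X\subseteq Y$ and their sequences have different first terms, then $Y$ has more runs, which gives (c). For the best ordering, the largest level is $\mathrm{alt}^q(\mathcal H)$ by definition. We obtain a colorful subhypergraph with $|V|-\mathrm{alt}^q(\mathcal H)$ vertices.

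**The equitable defect** [1]. The parameter $\mathrm{ecd}^q(\mathcal H)$ is defined like $\mathrm{cd}^q(\mathcal H)$, except that the sizes of the edge-free sets must differ by at most one. Following [1], put $m=\min_j|X_j|$ and $\ell(X)=\sum_j\min(|X_j|,m+1)$. Obtain $\tau(X)$ from $(X_j)_j$ by replacing each set of size greater than $m$ by $*$.

Truncating the larger sets to size $m+1$ shows that $\ell(X)\le|V|-\mathrm{ecd}^q(\mathcal H)$. Property (a) is clear. Property (b) holds because some entry is not $*$ and the $X_j$ are not all equal. Since $m=\lfloor\ell(X)/q\rfloor$, property (c) follows term by term as in Step 2. We obtain a colorful subhypergraph with $\mathrm{ecd}^q(\mathcal H)$ vertices.

The case in which $q$ is not a prime power is not settled here.

## References

1. R. Abyazi Sani and M. Alishahi, *A new lower bound for the chromatic number of general Kneser hypergraphs*, European J. Combin. 71 (2018); arXiv:1704.07052.
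2. R. Abyazi Sani, M. Alishahi and A. Taherkhani, *Coloring properties of categorical product of general Kneser hypergraphs*, Ars Math. Contemp. 15 (2018), 113–126.
3. M. Alishahi, *Colorful subhypergraphs in uniform hypergraphs*, Electron. J. Combin. 24(1) (2017), P1.23.
4. J. F. Carlson, *The varieties and the cohomology ring of a module*, J. Algebra 85 (1983), 104–143.
5. E. C. Dade, *Endo-permutation modules over p-groups, II*, Ann. of Math. 108 (1978), 317–346.
6. A. Dold, *Simple proofs of some Borsuk–Ulam results*, Contemp. Math. 19 (1983), 65–69.
7. D. H. Gottlieb, *The Lefschetz number and Borsuk–Ulam theorems*, Pacific J. Math. 103 (1982), 29–37.
8. B. Hanke, R. Sanyal, C. Schultz and G. M. Ziegler, *Combinatorial Stokes formulas via minimal resolutions*, J. Combin. Theory Ser. A 116 (2009), 404–420.
9. J. Matoušek, *A combinatorial proof of Kneser's conjecture*, Combinatorica 24 (2004), 163–170.
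10. F. Meunier, *Colorful subhypergraphs in Kneser hypergraphs*, Electron. J. Combin. 21(1) (2014), P1.8; arXiv:1306.1112.
11. P. C. Pramanik, *A combinatorial Dold theorem with a combinatorial proof*, arXiv:2612.13068 (2026).
12. G. Simonyi and G. Tardos, *Colorful subgraphs in Kneser-like graphs*, European J. Combin. 28 (2007), 2188–2200.
13. A. Yu. Volovikov, *On a topological generalization of the Tverberg theorem*, Math. Notes 59 (1996), 324–326.
14. G. M. Ziegler, *Generalized Kneser coloring theorems with combinatorial proofs*, Invent. Math. 147 (2002), 671–691; erratum, 163 (2006), 227–228.
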